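# Deterministic File Allocation Matches Online Steiner Tree on Every Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the file allocation problem, an online algorithm maintains copies of a file in a weighted network while read and write requests arrive. Bartal, Fiat, and Rabani [STOC 1992] showed that on every network this problem is at least as hard as online Steiner tree. They also turned any $c$-competitive Steiner tree algorithm into a *randomized* $O(c)$-competitive file allocation algorithm. For deterministic algorithms, the known general bounds are $O(c^2)$ and $O(\log n)$.

We close this gap with a deterministic $O(c)$-competitive algorithm for every network and every file size. The Steiner tree algorithm may itself be randomized, and needs to be competitive only against an oblivious adversary. It follows that the deterministic and randomized competitive ratios of file allocation are within a universal constant factor on every network.

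## 1 Introduction

File allocation is one of the basic problems of online data management. A file of integer size $D\ge1$ is stored at some nodes of a connected $n$-node network $G=(V,E,w)$ with positive edge lengths. A read request is served by the nearest copy, while a write request must reach every copy. Between requests, the algorithm may delete copies for free, or create new ones at $D$ times the distance travelled. The requests are revealed one at a time, and the total cost is compared with that of an optimal offline solution.

Bartal, Fiat, and Rabani [5] tied this problem to online Steiner tree, in which arriving terminals must be connected to a root by irrevocably buying edges. On any fixed network, a lower bound for online Steiner tree is also a lower bound for file allocation. Conversely, a $c$-competitive Steiner tree algorithm gives a randomized $(2+\sqrt3)c$-competitive file allocation algorithm. Their work left the following question open.

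*Does every network with a $c$-competitive online Steiner tree algorithm have a deterministic $O(c)$-competitive file allocation algorithm?*

**Previous work on file allocation.** If the Steiner tree algorithm is competitive against adaptive online adversaries, then so is the algorithm of [5]. The derandomization of Ben-David et al. [6] then gives a deterministic ratio of $O(c^2)$. Bartal, Charikar, and Indyk [4] gave an explicit reduction with the same quadratic loss for relaxed task systems, which include the read-only case.

Awerbuch, Bartal, and Fiat [3] gave a deterministic $O(\log n)$-competitive algorithm. This is optimal on the worst networks [11], but many networks have a much smaller Steiner tree ratio. Optimal constant ratios are known for uniform networks [5] and trees [13]. To our knowledge, $O(c^2)$ has remained the best general deterministic bound in terms of $c$.

**Further related work.** The read-only case is the replication problem of Black and Sleator [7], also called single-source rent-or-buy. Awerbuch, Azar, and Bartal [2] extended the randomized reduction to other rent-or-buy problems. Umboh [15] and Borst and Venzin [8] avoided the quadratic loss for edge-weighted and node-weighted rent-or-buy, respectively. Their guarantees match the worst case over all graphs, rather than the ratio of the given graph. These can be far apart: outerplanar graphs, for example, have an $8$-competitive Steiner tree algorithm [14].

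### 1.1 Our results

For $X\subseteq V$, let $\mathrm{St}(X)$ be the minimum length of a connected subgraph containing $X$. A randomized online Steiner tree algorithm is *strictly $c$-competitive* on $G$ if, for every root $o$ and every fixed terminal sequence $\sigma$, its expected cost is at most $c\cdot\mathrm{St}(\{o\}\cup\sigma)$. Let $c(G)$ be the infimum of such $c$. We assume $n\ge2$, so $c(G)\ge1$.

**Theorem 1.1 (Main theorem).** *Suppose that $G$ has a strictly $c$-competitive randomized online Steiner tree algorithm. Then, for every file size $D$, there is a deterministic file allocation algorithm on $G$ whose cost on every request sequence is at most $O(c)$ times the optimum. The hidden constant is independent of $G$ and $D$.*

The hypothesis concerns only fixed sequences, so it is weaker than the one needed for the earlier $O(c^2)$ bounds. Together with the lower bound of [5], the theorem determines the competitive ratio of every network up to a constant factor.

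**Theorem 1.2.** *For every $G$ and $D$, the optimal deterministic competitive ratio of file allocation and the optimal randomized ratio against an oblivious adversary are both $\Theta(c(G))$.*

The weaker hypothesis also makes random tree embeddings available to deterministic algorithms. Say that $G$ *embeds into random trees with stretch $\alpha$* if there is a random weighted tree on $V$ in which every distance is at least its value in $G$, and at most $\alpha$ times that value in expectation.

**Theorem 1.3.** *If $G$ embeds into random trees with stretch $\alpha$, then it has a deterministic $O(\alpha)$-competitive file allocation algorithm. In particular, for every fixed $p$, the deterministic ratio is constant on weighted graphs of pathwidth at most $p$ and on weighted $p$-outerplanar graphs.*

These results concern competitive ratios, with no restriction on computation. We discuss running time at the end of Section 2.

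Subsection 1.2 describes the ideas. Section 2 proves Theorem 1.1, Section 3 proves Theorems 1.2 and 1.3, and Section 4 lists open problems.

### 1.2 Our techniques

**Previous techniques.** Consider the read-only case. The randomized algorithms of [5, 2] pass each request to the Steiner tree algorithm with probability about $1/D$. The deterministic algorithms of [3, 15] instead wait until about $D$ requests have gathered in a ball, and then buy a shortest path to that ball.

It is natural to pass a representative of the ball to the Steiner tree algorithm. However, the representative may be off the optimal tree by the radius of the ball, and the analysis multiplies this error by $c$. Smaller balls reduce the error, but then more requests are served remotely before anything is bought.

**Our new approach.** We compute the distribution of the tree that a randomized algorithm would hold, and approximate this distribution by a single growing tree. Up to constant factors, our tree is no longer than the expected length of the random tree. It is also as close to every vertex as the random tree is in expectation.

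To do this, we represent the expected length by tokens placed along the edges. Each token receives a permanent radius when it is created, and is spent when our tree first comes within twice that radius. Suppose that a vertex is much closer to the random tree than to ours. We find a chain of disjoint balls near it that gives access to many unspent tokens, and buy a walk through their centers. The tokens pay both for this walk and for connecting the vertex. Each token is spent once, so no factor is lost for the number of distance scales.

## 2 Proof of Theorem 1.1

Subsection 2.1 fixes notation. Subsection 2.2 reduces the theorem to a statement about random growing subgraphs. We outline the proof of that statement in Subsection 2.3 and carry it out in Subsections 2.4 and 2.5.

### 2.1 Problem definition and notation

Let $d$ be the shortest-path metric of $G$. For a subgraph $H$, let $w(H)$ be its length and $d(v,H)$ the distance from $v$ to its nearest vertex.

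The state of a file allocation algorithm is a nonempty set $Q\subseteq V$ of *holders*. Initially $Q$ is a single vertex, the same for the online and offline algorithms. The costs are as follows.

- A read at $v$ costs $d(v,Q)$.
- A write at $v$ costs $\mathrm{St}(Q\cup\{v\})$.
- Between requests, a holder may copy the file across an incident edge $e$ at cost $D\cdot w(e)$. Deleting a copy is free, provided that one remains.

A *replication instance* consists of a root $o$ and a sequence of vertices $v_1,\dots,v_q$. Its optimum is
$$
\mathrm{Rep}=\min_H\Big(D\cdot w(H)+\sum_{j=1}^q d(v_j,H)\Big),
$$
where $H$ ranges over connected subgraphs containing $o$.

A *replication rule* deterministically maintains connected subgraphs $\{o\}=F_0\subseteq F_1\subseteq\cdots$, where $F_j$ depends only on $o,v_1,\dots,v_j$. It has *ratio $\gamma$* if, on every instance,
$$
D\cdot w(F_q)\le\gamma\,\mathrm{Rep}
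\qquad\text{and}\qquad
\sum_{j=1}^q d(v_j,F_{j-1})\le\gamma\,\mathrm{Rep}.
$$

Finally, a *growth process* is a sequence of random connected subgraphs $\{o\}=T_0\subseteq T_1\subseteq\cdots$ of $G$.

### 2.2 Preliminary results and preprocessing

Writes can be handled at a constant loss, using phases of $D$ writes as in [3]. The proof is in Appendix A.

**Lemma 2.1.** *A replication rule of ratio $\gamma$ gives a deterministic file allocation algorithm whose cost is always at most $12\gamma+8$ times the optimum.*

The next lemma is a variant of the sampling argument of [5, 2].

**Lemma 2.2.** *Under the hypothesis of Theorem 1.1, one can associate a growth process with every replication instance so that the law of $T_j$ depends only on $o,v_1,\dots,v_j$, and*
$$
\sum_{j=1}^q\mathbb E\,d(v_j,T_{j-1})\le D\cdot\mathbb E\,w(T_q)\le c\cdot\mathrm{Rep}.
$$

*Proof.* Run $D$ instances of the Steiner tree algorithm with root $o$. We may assume that they buy nothing before their first terminal. Let $T^i_j$ be the component of $o$ in the subgraph bought by instance $i$ after step $j$.

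Give $v_j$ to the instance $i(j)$ that maximizes $\mathbb E\,d(v_j,T^i_{j-1})$, breaking ties by index. This choice depends on expectations and not on random outcomes. By induction, each instance $i$ therefore receives a fixed sequence $\sigma_i$, and its competitive guarantee applies.

Choose $I\in\{1,\dots,D\}$ uniformly and independently, and set $T_j=T_j^I$ for all $j$. Since instance $i(j)$ must connect $v_j$,
$$
\mathbb E\,d(v_j,T_{j-1})
\le\mathbb E\,d\big(v_j,T^{i(j)}_{j-1}\big)
\le\mathbb E\big[w(T^{i(j)}_j)-w(T^{i(j)}_{j-1})\big].
$$
The right-hand sides sum to $\sum_i\mathbb E\,w(T_q^i)=D\cdot\mathbb E\,w(T_q)$, which gives the first inequality.

Let $H$ attain $\mathrm{Rep}$. Then $\mathrm{St}(\{o\}\cup\sigma_i)\le w(H)+\sum_{j:\,i(j)=i}d(v_j,H)$. Summing over $i$ gives $\sum_i\mathbb E\,w(T_q^i)\le c\cdot\mathrm{Rep}$. ∎

The rest of this section proves the following theorem.

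**Theorem 2.3.** *Let $C=4\cdot10^5$. There is a deterministic online algorithm with the following guarantee for every growth process. Given the law of $T_j$ at step $j$, it maintains connected subgraphs $\{o\}=F_0\subseteq F_1\subseteq\cdots$ such that, for every $j$,*

*(a) $d(v,F_j)\le C\cdot\mathbb E\,d(v,T_j)$ for all $v\in V$, and*

*(b) $w(F_j)\le C\cdot\mathbb E\,w(T_j)$.*

Applying Theorem 2.3 to the process of Lemma 2.2 gives a replication rule of ratio $Cc$. Lemma 2.1 then proves Theorem 1.1, with competitive ratio $12Cc+8$.

**Preprocessing.** Scale the lengths so that the shortest edge has length $32$, and round all lengths up to integers. Rounding changes lengths and distances by a factor of at most $2$. It therefore suffices to prove Theorem 2.3 with constant $C/2$ when all edge lengths are integers and at least $32$.

We view each edge as a line segment and extend $d$ to all points of these segments. Let $B(v,\rho)$ denote the closed ball of radius $\rho$ around $v$. Cut each edge into *cells* of length $1$, and let $k=w(E)$ be the total number of cells.

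### 2.3 Overview of the proof

Each cell carries a number of tokens proportional to the probability that it lies in $T_j$. A token has radius $s$ if it finds $ks$ earlier tokens nearby whose radii are at least $s$, and $s$ is the smallest such value. These earlier tokens are its anchors. A walk that visits a token comes close enough to spend all its anchors of finite radius.

Suppose that a vertex $v$ is close to $T_j$ but at distance about $16\rho$ from our tree. We proceed in two steps.

**Step 1.** Tokens near $v$ with radius at most $6\rho$ are unspent, but anchors of larger radius may be unusable. There are few such anchors, and we match them with usable tokens that can pay in their place. After this, all but $O(k\rho)$ tokens in $B(v,\rho)$ give access to an unspent budget proportional to their radius.

**Step 2.** The random tree often crosses $B(v,\rho)$, so some crossing path meets few exceptional tokens. Along this path we select disjoint balls and shortcut between their centers. The length of the resulting walk and the budget it collects are both proportional to the sum of the radii.

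### 2.4 Tokens and their radii

At step $j$, add tokens one at a time until each cell $e$ carries
$$
\big\lceil 64k\cdot\Pr[e\subseteq T_j]\big\rceil
$$
tokens at its midpoint. These probabilities are nondecreasing in $j$, so tokens are never removed. Here and below, arbitrary choices are made by a fixed deterministic rule.

**Definition 2.4 (Radius, anchors, covering).** When a token $a$ is created, its *radius* $r(a)$ is the smallest integer $s\ge1$ for which at least $ks$ earlier tokens $t$ satisfy
$$
d(a,t)\le s\qquad\text{and}\qquad r(t)\ge s.
$$
We fix exactly $k\,r(a)$ such tokens and call them the *anchors* of $a$. If no such $s$ exists, then $r(a)=\infty$ and $a$ has no anchors. A set of points $W$ *covers* a token $a$ of finite radius if $d(a,W)\le2r(a)$.

A token may be an anchor of many other tokens. The definition ensures that tokens of large radius are sparse.

**Lemma 2.5.** *For every integer $\rho\ge1$, a ball of radius $\rho$ contains at most $2k\rho$ tokens of radius greater than $2\rho$.*

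*Proof.* Otherwise, take $2k\rho+1$ such tokens, and let $a$ be the last one created. The others are within distance $2\rho$ of $a$ and have radius at least $2\rho$. Hence $r(a)\le2\rho$, a contradiction. ∎

We now carry out Step 1.

**Lemma 2.6.** *Fix a step $j$, a vertex $v$, and an integer $\rho\ge1$. The tokens in $B(v,\rho)$ can be divided into good and bad tokens, with a map $\varphi$ from the anchors of good tokens to tokens, so that:*

*(a) at most $8k\rho$ tokens are bad, and every good token has finite radius;*

*(b) every token has at most two preimages under $\varphi$;*

*(c) for every good token $a$ and every anchor $t$ of $a$,*
$$
\varphi(t)\in B(v,3\rho),\qquad r(\varphi(t))\le6\rho,\qquad d(a,\varphi(t))\le2r(\varphi(t)).
$$

*Proof.* Call a token *small* if it lies in $B(v,\rho)$ and has radius at most $2\rho$. Call it *large* if it lies in $B(v,3\rho)$ and has radius greater than $6\rho$. All anchors of small tokens lie in $B(v,3\rho)$. By Lemma 2.5, there are at most $6k\rho$ large tokens, and at most $2k\rho$ tokens in $B(v,\rho)$ are not small.

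Process the small tokens in nonincreasing order of radius. If the current token has an unmatched large anchor, match the token with one such anchor. Otherwise, declare the token good. All tokens of $B(v,\rho)$ that are not declared good are bad. At most $6k\rho$ small tokens are matched, so (a) holds.

Let $t$ be an anchor of a good token $a$. If $t$ is not large, set $\varphi(t)=t$. Then (c) holds because $d(a,t)\le r(a)\le r(t)\le6\rho$.

If $t$ is large, then it was matched with a small token $t'$ before $a$ was processed. Set $\varphi(t)=t'$, which does not depend on $a$. The processing order gives $r(t')\ge r(a)$. Since $t$ is an anchor of both tokens,
$$
d(a,t')\le r(a)+r(t')\le2r(t').
$$
The other two conditions in (c) hold because $t'$ is small.

Finally, the only possible preimages of a token are itself and its partner in the matching. This proves (b). ∎

The next lemma is Step 2.

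**Lemma 2.7.** *Let $v\in V$ and an integer $\rho\ge1$ satisfy $d(v,o)>\rho$ and $\mathbb E\,d(v,T_j)\le\rho/4$. Then there are a number $S\ge\rho/20$ and a walk $W$ starting at $v$ such that:*

*(a) $W$ has length at most $30S$;*

*(b) $W$ covers at least $kS/2$ tokens of step $j$ that lie in $B(v,3\rho)$ and have radius at most $6\rho$.*

*Proof.* Apply Lemma 2.6 to $v$ and $\rho$, using all tokens present at step $j$.

**Choosing a path.** By Markov's inequality, $d(v,T_j)\le\rho/2$ with probability at least $1/2$. Condition on this event. Follow a simple path in $T_j$ from a vertex nearest to $v$ towards $o$, and stop when the distance from $v$ first equals $\rho$. Distances from $v$ to cell endpoints are integers, so this part of the path consists of whole cells.

From each of these cells, choose one token uniformly at random. A fixed token on a cell $e$ is chosen with probability at most
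$$
\frac{2\Pr[e\subseteq T_j]}{\lceil64k\Pr[e\subseteq T_j]\rceil}\le\frac1{32k}.
$$
The expected number of bad tokens chosen is therefore at most $8k\rho/(32k)=\rho/4$.

Fix an outcome with at most $\rho/4$ bad tokens. It gives distinct tokens $a_1,\dots,a_L$ in $B(v,\rho)$, with $d(a_i,a_{i+1})\le1$ for all $i$. The two ends of the path are at least $\rho/2$ apart, so
$$
d(a_1,a_L)\ge\rho/2-1. \tag{1}
$$

**Choosing disjoint balls.** We use the greedy selection from the Vitali covering lemma. Process the good tokens of the sequence in nonincreasing order of radius. Select $a$ if $d(a,z)>r(a)+r(z)$ for every previously selected $z$. Distinct selected tokens then have disjoint sets of anchors.

Every good token in the sequence is within distance $2r(z)$ of some selected token $z$. Choose such a $z$ as its *representative*. Each bad token represents itself. Put $h(z)=2r(z)$ for selected tokens and $h(z)=0$ for bad tokens.

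**Shortcutting.** Replace every $a_i$ by its representative. Whenever a token occurs twice, delete the entries after its first occurrence, up to and including the second. This leaves distinct tokens $z_1,\dots,z_p$, where $z_1$ represents $a_1$ and $z_p$ represents $a_L$. Consecutive entries represent consecutive tokens of the original sequence, so
$$
d(z_i,z_{i+1})\le h(z_i)+h(z_{i+1})+1.
$$

Let $Z$ be the set of selected tokens among $z_1,\dots,z_p$, and let $S=\sum_{z\in Z}r(z)$. Radii are at least $1$, so $p\le S+\rho/4$. By (1),
$$
\frac\rho2-1
\le h(z_1)+\sum_{i<p}d(z_i,z_{i+1})+h(z_p)
\le2\sum_{i=1}^p h(z_i)+p-1
\le5S+\frac\rho4-1.
$$
This gives $S\ge\rho/20$, and hence $\sum_{i<p}d(z_i,z_{i+1})\le10S$.

Let $W$ visit $v,z_1,\dots,z_p$ along shortest paths. Its length is at most $\rho+10S\le30S$, proving (a).

The tokens of $Z$ have $kS$ distinct anchors. By Lemma 2.6(b), these have at least $kS/2$ distinct images under $\varphi$. By Lemma 2.6(c), each image lies in $B(v,3\rho)$, has radius at most $6\rho$, and is covered by $W$. This proves (b). ∎

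### 2.5 Maintaining the tree

*Proof of Theorem 2.3.* We maintain a connected set $X$ that is a finite union of closed pieces of edges. Initially $X=\{o\}$. Write $|X|$ for its total length.

At step $j$, first create the new tokens. Then, while some $v\in V$ satisfies
$$
\Delta:=d(v,X)\ge\max\{16,\ 128\,\mathbb E\,d(v,T_j)\}, \tag{2}
$$
do the following.

1. Set $\rho=\lfloor\Delta/16\rfloor$, and obtain $S$ and $W$ from Lemma 2.7.
2. Add to $X$ a shortest path from $X$ to $v$, followed by $W$.

When the loop ends, let $F_j$ consist of $o$ and all edges of $G$ that have at least half their length in $X$.

In each iteration, $\rho\ge1$ and $16\rho\le\Delta<32\rho$. Thus $d(v,o)\ge\Delta>\rho$ and $\mathbb E\,d(v,T_j)\le\rho/4$, so Lemma 2.7 applies. Each iteration adds a new vertex of $V$ to $X$, so the loop terminates. At step $0$ no vertex satisfies (2), and therefore $F_0=\{o\}$.

**Connectivity.** The subgraphs $F_j$ are nested because $X$ only grows. Since $X$ is connected and contains $o$, every vertex in $V\cap X$ is joined to $o$ by edges lying entirely in $X$. Moreover, every edge of $F_j$ has an endpoint in $X$. Hence $F_j$ is connected and contains $V\cap X$.

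**Distances.** Fix $v\in V$, and let $z$ be a nearest point of $X$ at the end of step $j$. We claim that
$$
d(v,F_j)\le2d(v,X),\qquad\text{and}\qquad d(v,X)<16\implies v\in F_j. \tag{3}
$$
Both statements are immediate if $z\in V$, since edges have length at least $32$.

Otherwise, $z$ is interior to an edge $ab$, and a shortest path from $v$ to $z$ enters this edge through, say, $b$. This path meets $X$ only at $z$, so by connectivity $X$ contains the segment from $z$ to $a$. If this segment is at least half the edge, then $b\in F_j$. If not, then $a\in F_j$ and $d(v,a)\le2d(v,z)$. This proves the first statement. If $d(v,z)<16$, then $b=v$ and the first case applies, which proves the second.

Since no vertex satisfies (2) when the loop ends, (3) gives
$$
d(v,F_j)\le256\,\mathbb E\,d(v,T_j).
$$

**Length.** An iteration increases $|X|$ by at most
$$
\Delta+30S\le32\rho+30S\le670S.
$$
Consider a token $a$ supplied by Lemma 2.7(b). Before the iteration,
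$$
d(a,X)\ge\Delta-3\rho\ge13\rho>2r(a),
$$
so $X$ did not cover $a$. After the iteration it does. Radii never change and $X$ only grows, so $a$ stays covered.

Thus each iteration covers at least $kS/2$ tokens for the first time. If $N_j$ is the number of tokens present at step $j$, then
$$
|X|\le1340\,N_j/k.
$$
There are $k$ cells, so $N_j\le64k\,\mathbb E\,w(T_j)+k$.

If no iteration has occurred, then $w(F_j)=0$. Otherwise, consider an iteration at some step $j'\le j$. It gives
$$
\mathbb E\,w(T_j)\ge\mathbb E\,w(T_{j'})\ge d(v,o)-\mathbb E\,d(v,T_{j'})\ge16\rho-\rho/4\ge1.
$$
Hence $N_j\le65k\,\mathbb E\,w(T_j)$, and
$$
w(F_j)\le2|X|\le174200\,\mathbb E\,w(T_j).
$$
Both $256$ and $174200$ are less than $C/2$, as required. ∎

This completes the proof of Theorem 1.1.

**Running time.** If the Steiner tree algorithm is deterministic, the law of $T_j$ is an explicit list of $D$ subgraphs. The path in Lemma 2.7 can be found by trying each subgraph and choosing a good token on each cell whenever one exists. Apart from calls to the Steiner tree algorithm, the time per request is then polynomial in $n$, $D$, and the ratio of the longest to the shortest edge. For a randomized Steiner tree algorithm we use its output distribution, and we make no claim of efficiency.

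## 3 Proof of Theorem 1.2 and Theorem 1.3

The lower bound in Theorem 1.2 is due to Bartal, Fiat, and Rabani [5]. We include a proof in our notation.

*Proof of Theorem 1.2.* The upper bound follows from Theorem 1.1. It remains to show that no randomized file allocation algorithm has ratio below $c(G)$, even if an additive constant is allowed.

Fix $0<c'<c(G)$. For some root $o$, no randomized Steiner tree algorithm is strictly $c'$-competitive. Repeated terminals can be ignored, so there are finitely many terminal sequences and deterministic strategies. By the minimax theorem, there is a distribution $\mu$ on sequences on which every deterministic algorithm has expected cost greater than $c's$, where
$$
s=\mathbb E_{\sigma\sim\mu}\,\mathrm{St}(\{o\}\cup\sigma).
$$
We have $s>0$, since otherwise the greedy algorithm would have expected cost $0$.

Choose an integer $P$ with $P\min_e w(e)\ge D\cdot w(E)$. A *round* starts with $P$ writes at $o$. It then draws a fresh $\sigma\sim\mu$ and issues $P$ reads at each terminal of $\sigma$, in order. After an initial move to $o$, an offline algorithm can serve each round at expected cost $Ds$.

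Fix a deterministic file allocation algorithm $A$ and the history before a round. Simulating $A$ during this round gives an online Steiner tree algorithm, as follows.

- If $A$ pays a positive cost for all $P$ requests of some block, then it has paid at least $D\cdot w(E)$. The simulation buys all remaining edges.
- As long as this has not happened, $A$ has served one of the initial writes for free, and its only holder at that moment was $o$. The simulation buys every edge across which $A$ copies after that moment. Each terminal has a read served for free, so it is a holder at some time and is connected to $o$ by the bought edges.

In both cases, the simulation pays at most $1/D$ times the cost of $A$ in the round. Hence $A$ pays at least $Dc's$ per round in expectation. By averaging, the same holds for randomized algorithms. Letting the number of rounds grow shows that the competitive ratio is at least $c'$. Finally, let $c'$ tend to $c(G)$. ∎

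*Proof of Theorem 1.3.* Sample a tree $\tau$ from the embedding. When a terminal arrives, consider its path to the root in $\tau$. For every edge of this path that has not been used before, buy a shortest path in $G$ between its endpoints.

Let $H$ be an optimal Steiner tree in $G$. The $\tau$-paths between the endpoints of the edges of $H$ connect all terminals to the root, so they contain every used edge of $\tau$. The cost is therefore at most $\sum_{uv\in H}d_\tau(u,v)$, whose expectation is at most $\alpha\,w(H)$. Thus Theorem 1.1 applies with $c=\alpha$.

For every $p$, weighted graphs of pathwidth at most $p$ [12] and weighted $p$-outerplanar graphs [9] embed into random dominating trees with expected stretch bounded by a function of $p$. Tree vertices outside $V$ can be removed at a further factor of $8$ [10]. This proves the second statement. ∎

## 4 Open Problems and Future Directions

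We have not optimized the constant in Theorem 1.1, and it is far from the factor $2+\sqrt3$ of the randomized reduction. It would be interesting to know the largest possible gap between the deterministic and randomized ratios on one network.

Our algorithm is given a good Steiner tree algorithm for $G$. We do not know whether a polynomial-time algorithm that receives only $G$ can achieve ratio $O(c(G))$.

Finally, we work in the centralized model, where the algorithm sees every request. In the distributed model of [5, 3], it must also pay to locate copies and to exchange control information. Our argument does not bound these costs.

## A Deferred proofs

*Proof of Lemma 2.1.* Divide the requests into phases, ending a phase after every $D$-th write. The last phase may be incomplete.

**The algorithm.** Phase $i$ starts with a single copy at a vertex $o_i$, where $o_1$ is the initial holder. Start the replication rule with root $o_i$, and give it the locations of all reads and writes of the phase. Keep a copy at every vertex of its current subgraph.

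At the end of a complete phase, choose $o_{i+1}$ to minimize the sum of distances to the $D$ write locations of that phase. Delete all copies except the one at $o_i$, and move that copy to $o_{i+1}$ along a shortest path.

**The online cost.** Let $\mathrm{Rep}_i$ be the optimum of the replication instance of phase $i$, and let $F$ be the last subgraph of the phase. Copying costs at most $D\cdot w(F)$. The $j$-th request costs at most $d(v_j,F_{j-1})$, plus $w(F)$ if it is a write. There are at most $D$ writes, so these costs total at most $3\gamma\,\mathrm{Rep}_i$.

For the final move, let $u_1,\dots,u_D$ be the write locations and let $H$ attain $\mathrm{Rep}_i$. The triangle inequality and the choice of $o_{i+1}$ give
$$
D\cdot d(o_i,o_{i+1})
\le2\sum_{a=1}^D d(o_i,u_a)
\le2\sum_{a=1}^D\big(w(H)+d(u_a,H)\big)
\le2\,\mathrm{Rep}_i.
$$
Hence phase $i$ costs at most $(3\gamma+2)\,\mathrm{Rep}_i$.

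**The offline cost.** Fix an optimal offline solution, and assign each of its copying operations to the phase of the next request. Let $\mathrm{OPT}_i$ be its cost in phase $i$, with $\mathrm{OPT}_0=0$. Let $R_i$ be the set of edges across which it copies in phase $i$. We claim that
$$
\mathrm{Rep}_i\le3\,\mathrm{OPT}_{i-1}+\mathrm{OPT}_i. \tag{4}
$$

Every read or write costs the offline solution at least the distance to its nearest holder. For $i=1$, the connected subgraph $\{o_1\}\cup R_1$ contains all holders of the phase, which proves (4).

For $i\ge2$, let $u_1,\dots,u_D$ now be the write locations of phase $i-1$, in order. Let $S_a$ be the tree that the offline solution uses for the write at $u_a$, and put $Y=\sum_a w(S_a)$. Then
$$
Y+D\cdot w(R_{i-1})\le\mathrm{OPT}_{i-1}.
$$

The tree $S_a$ contains all holders at the time of its write. Every later holder in phase $i-1$ is connected to $S_a$ through $R_{i-1}$, and every holder in phase $i$ is connected to $S_a$ through $R_{i-1}\cup R_i$. In particular, for all $a$ and $b$,
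$$
d(u_a,u_b)\le w(S_a)+w(R_{i-1})+w(S_b).
$$
By the choice of $o_i$,
$$
\sum_a d(o_i,u_a)\le\frac1D\sum_{a,b}d(u_b,u_a)\le2Y+D\cdot w(R_{i-1}).
$$
Some index $a$ therefore satisfies
$$
D\big(d(o_i,u_a)+w(S_a)\big)\le3Y+D\cdot w(R_{i-1}).
$$

Let $H'$ consist of a shortest path from $o_i$ to $u_a$, together with the component of $S_a\cup R_{i-1}\cup R_i$ that contains $u_a$. Then $H'$ is connected, contains $o_i$, and satisfies
$$
D\cdot w(H')\le3Y+2D\cdot w(R_{i-1})+D\cdot w(R_i)\le3\,\mathrm{OPT}_{i-1}+D\cdot w(R_i).
$$
It also contains all offline holders of phase $i$. So the distances from the requests of phase $i$ to $H'$ sum to at most $\mathrm{OPT}_i-D\cdot w(R_i)$. This proves (4).

Summing (4) over the phases gives $\sum_i\mathrm{Rep}_i\le4\,\mathrm{OPT}$. The online cost is therefore at most $(12\gamma+8)\,\mathrm{OPT}$. ∎
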